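\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\eql}{\overset{\mathcal{L}}{=}}
\newcommand{\eqd}{\overset{\mathrm{def}}{=}}
\newcommand{\inlaw}{\overset{d}{\to}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Gam}{Gamma}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

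\title{\(k\)-cut on paths: a short proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(\cX_n\) be the number of random cuts needed to destroy a path of \(n\)
nodes when each node withstands \(k-1\) cuts. Cai, Holmgren, Devroye and Skerman
showed that for \(k\ge2\) the variable \(\cX_n/n^{1-1/k}\) converges, with all
moments, to a random series \(\cB_k\). We give a short, self-contained proof. It
rests on two exact identities. Given \(\cX_n\), the total lifetime of the nodes
is \(\Gam(\cX_n)\) distributed, and \(\cB_k\) is the area under a monotone
function built from a planar Poisson process. Under a coupling, the rescaled
total lifetime is a Riemann sum for this area, up to an explicit error. We also
recover the moments of \(\cB_k\) and obtain a rate of convergence.
\end{abstract}

\section{Introduction and main results}

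\subsection{The \texorpdfstring{\(k\)}{k}-cut number of a graph}

Fix a positive integer \(k\) and a finite connected graph with a root. At each
step, a uniformly chosen node of the root's component receives one cut. A node
is deleted at its \(k\)-th cut, and the process ends when the root is deleted.
The number of steps is the \emph{\(k\)-cut number} of the graph.

Cai, Holmgren, Devroye and Skerman \cite{CHDS} introduced this quantity to
measure the resilience of a network. The case \(k=1\) goes back to Meir and Moon
\cite{MM}, and Janson \cite{J} studied it through records.

\subsection{The \texorpdfstring{\(k\)}{k}-cut number of a path}

Let \(\cX_n\) be the \(k\)-cut number of the path with nodes \(1,\dots,n\) and
root \(1\). As in \cite{CHDS}, we run the process in continuous time. Node \(j\)
has a clock that rings at the points \(G_{1,j}<G_{2,j}<\cdots\) of a rate-one
Poisson process, independently of the other nodes. It is cut whenever its clock
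rings while it belongs to the root's component. Thus
\(G_{r,j}\eql\Gam(r)\), and node \(j\) leaves that component at time
\[
  D_j\eqd\min_{1\le i\le j}G_{k,i}.
\]
We call \(D_j\) the \emph{lifetime} of \(j\), and put \(D_0=\infty\). For
\(1\le r\le k\), node \(j\) is an \emph{\(r\)-record} if \(G_{r,j}<D_{j-1}\),
that is, if it receives an \(r\)-th cut. If \(\cX_{n,r}\) counts the
\(r\)-records, then \(\cX_n=\sum_{r=1}^k\cX_{n,r}\).

From now on \(k\ge2\) is fixed. The results involve the constants
\begin{gather*}
  \eta_{k,r}\eqd\frac{(k!)^{r/k}}{k-r}\,\frac{\Gamma(r/k)}{\Gamma(r)},
  \qquad
  \rho_{k,\ell}\eqd\frac{\ell!}{\Gamma(\ell+1-\ell/k)}
     \left(\frac{\pi\,(k!)^{1/k}}{k\sin(\pi/k)}\right)^{\ell},
  \\
  \gamma_k\eqd\frac{(k!)^{2/k}\,\Gamma(2/k)}{k-1}\,(1+c_k),
  \qquad
  c_k\eqd
  \begin{cases}
    \pi\cot(\pi/k)/(k-2) & (k\ge3),\\
    \pi^2/4 & (k=2).
  \end{cases}
\end{gather*}
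The following four theorems are due to \cite{CHDS}, and we number them as in the
arXiv version of that paper. The first three concern records.

\begin{theorem}\label{thm:mean}
We have \(\E{\cX_{n,r}}\sim\eta_{k,r}n^{1-r/k}\) for \(1\le r<k\), and
\(\E{\cX_{n,k}}\sim\log n\). In particular \(\E{\cX_n}\sim\E{\cX_{n,1}}\).
\end{theorem}

\begin{theorem}\label{thm:var}
We have
\(\E{\cX_{n,1}(\cX_{n,1}-1)}\sim\E{\cX_{n,1}^2}\sim\gamma_kn^{2-2/k}\) and
\(\Var(\cX_{n,1})\sim(\gamma_k-\eta_{k,1}^2)\,n^{2-2/k}\).
\end{theorem}

\begin{theorem}\label{thm:high}
For every \(\ell\in\mathbb N\),
\(\limsup_{n}\E{(\cX_{n,1}/n^{1-1/k})^\ell}\le\rho_{k,\ell}\).
\end{theorem}

The main theorem identifies the limit law. Take independent variables
\(U_j\eql\Unif[0,1]\) and \(E_j\eql\Exp(1)\), \(j\ge1\), and set
\begin{equation}\label{eq:series}
  S_p\eqd\Bigl(k!\sum_{s=1}^{p}E_s\prod_{s\le j<p}U_j\Bigr)^{1/k},
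  \qquad
  \cB_k\eqd\sum_{p\ge1}(1-U_p)\Bigl(\prod_{1\le j<p}U_j\Bigr)^{1-1/k}S_p.
\end{equation}

\begin{theorem}\label{thm:limit}
As \(n\to\infty\), \(\cX_n/n^{1-1/k}\inlaw\cB_k\). On a suitable probability
space the convergence holds in \(L^q\) for every \(q>0\). Moreover,
\begin{equation}\label{eq:moments}
  \E{\cB_k}=\eta_{k,1},\qquad
  \E{\cB_k^2}=\gamma_k,\qquad
  \eta_{k,1}^\ell\le\E{\cB_k^\ell}\le\rho_{k,\ell}\quad(\ell\in\mathbb N).
\end{equation}
\end{theorem}

We prove Theorem~\ref{thm:limit} directly and obtain the other three afterwards.
No result of \cite{CHDS} is used. The proof also gives the rate
\begin{equation}\label{eq:rate}
  \norm{\frac{\cX_n}{n^{1-1/k}}-\cB_k}_2=
  \begin{cases}
    O(n^{-1/4}) & (k=2),\\
    O(n^{-1/k}) & (k\ge3),
  \end{cases}
\end{equation}
which we have not seen stated elsewhere.

\subsection{Earlier proofs and the present one}

The proof in \cite{CHDS} reduces the problem to one-records and splits the path
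at the \(k\)-records. It treats finitely many segments in an auxiliary model,
bounds the remaining segments, and couples back to the true model. The moments
require separate estimates with incomplete gamma and hypergeometric functions.
Berzunza, Cai and Holmgren \cite{BCH} gave a second proof of convergence. They
compute the asymptotics of every moment of the number of one-records and describe
the limit by its moments.

The closest argument to ours is due to Wang \cite{W} and concerns conditioned
Galton--Watson trees. Wang expresses the limit as the time integral of the mass
of the root's component in a time-changed Poisson cutting. The convergence proof
there uses the reduction to one-records, a martingale, functional convergence of
the mass, and a tail estimate. The integral \eqref{eq:Y} below is the analogue of
Wang's limit for a path. The comparison of a number of cuts with such a time
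integral appears earlier, for \(k=1\), in Bertoin and Miermont \cite{BM}.

Two changes make the proof shorter. First, we count all cuts together. The
martingale estimate then becomes an exact gamma identity
(Lemma~\ref{lem:gamma}), which controls all moments and makes the reduction to
one-records unnecessary. Second, we build all the paths from the Poisson process
that defines the limit. Convergence then follows from the triangle inequality in
\(L^q\) (Lemma~\ref{lem:couple}), with no truncation, convergence of processes,
or method of moments. Representing running minima by a planar Poisson process is
a classical device of extreme value theory; see Pickands \cite{P} and Resnick and
Rubinovitch \cite{RR}.

Section~\ref{sec:moments} defines the integral and computes its moments.
Section~\ref{sec:limit} proves Theorem~\ref{thm:limit}, and
Section~\ref{sec:records} proves Theorems~\ref{thm:mean}--\ref{thm:high}.
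Section~\ref{sec:aux} contains two calculus lemmas.

Throughout, \(a\eqd1/k\le1/2\), the letter \(E\) denotes an \(\Exp(1)\) variable,
and \(\norm{\cdot}_q\) is the \(L^q\) norm. Implied constants depend only on
\(k\) and \(q\).

\section{The moments}\label{sec:moments}

Let \(\Pi\) be a Poisson process of unit intensity on
\((0,1]\times(0,\infty)\). We call the two coordinates of a point its
\emph{position} and its \emph{height}. For an interval \(J\subseteq(0,1]\), let
\(m(J)\) be the least height of a point with position in \(J\). Then
\(m(J)\eql E/|J|\), and disjoint intervals give independent variables. Define
\begin{equation}\label{eq:Y}
  Y(x)\eqd\bigl(k!\,m((0,x])\bigr)^{a},
  \qquad
  \cY\eqd\int_0^1Y(x)\dd x.
\end{equation}
The function \(Y\) is non-increasing, and \(Y(x)\eql(k!E/x)^a\). We show here
that \(\cY\) satisfies \eqref{eq:moments}. Lemma~\ref{lem:series} will identify
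\(\cY\) with \(\cB_k\).

\subsection{The expectation}

Since \(\E{E^a}=\Gamma(1+a)\),
\[
  \E{\cY}=(k!)^a\,\Gamma(1+a)\int_0^1x^{-a}\dd x
  =\frac{(k!)^a\,\Gamma(a)}{k-1}=\eta_{k,1}.
\]

\subsection{The second moment}

Let \(x<y\). The event \(\{Y(x)>s,\,Y(y)>t\}\) says that \(\Pi\) has no point in
\((0,x]\times(0,(s\vee t)^k/k!]\) or in \((x,y]\times(0,t^k/k!]\). Hence
\[
  \E{\cY^2}=2\int_0^1\!\int_0^y\!\int_0^\infty\!\!\int_0^\infty
  \exp\left(-\frac{x(s\vee t)^k+(y-x)t^k}{k!}\right)\dd s\dd t\dd x\dd y.
\]
Substitute \(x=yz\) and \(s=tw\), with Jacobian \(yt\). The exponent becomes
\(-yht^k/k!\), where \(h\eqd1+z((w\vee1)^k-1)\). Integrating over \(t\) and then
\(y\) gives
\[
  2\int_0^1\!\int_0^\infty yt\,\ee^{-yht^k/k!}\dd t\dd y
  =2a\,\Gamma(2a)\Bigl(\frac{k!}{h}\Bigr)^{2a}\int_0^1y^{1-2a}\dd y
  =\frac{(k!)^{2a}\,\Gamma(2a)}{k-1}\,h^{-2a}.
\]
It remains to integrate \(h^{-2a}\) over \(0<z<1\) and \(w>0\). The range
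\(w\le1\) contributes \(1\), and the range \(w>1\) contributes \(c_k\) by
Lemma~\ref{lem:integral}. So \(\E{\cY^2}=\gamma_k\).

\subsection{Higher moments}

Jensen's inequality gives \(\E{\cY^\ell}\ge\eta_{k,1}^\ell\). The upper bound is
a continuous version of the argument in \cite[Section~2.3]{CHDS}. If
\(0=x_0<x_1<\dots<x_\ell<1\), then
\(Y(x_i)\le\bigl(k!\,m((x_{i-1},x_i])\bigr)^a\), and these \(\ell\) bounds are
independent. By Dirichlet's integral,
\begin{align*}
  \E{\cY^\ell}
  &\le\ell!\,\bigl((k!)^a\,\Gamma(1+a)\bigr)^\ell
  \int_{0<x_1<\dots<x_\ell<1}\,\prod_{i=1}^\ell(x_i-x_{i-1})^{-a}
  \dd x_1\cdots\mathrm{d}x_\ell\\
  &=\frac{\ell!\,\bigl((k!)^a\,\Gamma(1+a)\,\Gamma(1-a)\bigr)^\ell}
         {\Gamma(1+\ell-\ell a)}
  =\rho_{k,\ell}.
\end{align*}
The last step uses \(\Gamma(1+a)\Gamma(1-a)=\pi a/\sin(\pi a)\). In particular,
\(\cY\) belongs to every \(L^q\).

\section{Convergence to the \texorpdfstring{\(k\)}{k}-cut distribution}
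\label{sec:limit}

We pass from \(\cX_n\) to \(\cY\) through the \emph{total lifetime}
\[
  A_n\eqd D_1+\dots+D_n.
\]

\subsection{The series is an area}

\begin{lemma}\label{lem:series}
The variables \(U_j\) and \(E_j\) in \eqref{eq:series} can be defined from
\(\Pi\) so that \(\cB_k=\cY\) almost surely.
\end{lemma}

\begin{proof}
Let \((V_0,Z_0)=(1,0)\), and let \((V_p,Z_p)\) be the lowest point of \(\Pi\)
with position less than \(V_{p-1}\). The heights \(Z_p\) increase. Regard height
as time. Then \(Z_{p-1}\) is a stopping time, and by the strong Markov property
the later points in \((0,V_{p-1})\) arrive at rate \(V_{p-1}\), at independent
uniform positions. Therefore
\[
  U_p\eqd V_p/V_{p-1},\qquad E_p\eqd V_{p-1}(Z_p-Z_{p-1})\qquad(p\ge1)
\]
are mutually independent, with laws \(\Unif[0,1]\) and \(\Exp(1)\). We have
\(V_p=U_1\cdots U_p\to0\) almost surely, and
\(Z_p=\sum_{s\le p}E_s/V_{s-1}\), so that \(k!\,Z_p=S_p^k/V_{p-1}\). On
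\([V_p,V_{p-1})\) the function \(Y\) equals \((k!\,Z_p)^a\). Thus
\[
  \cY=\sum_{p\ge1}(V_{p-1}-V_p)(k!\,Z_p)^a
     =\sum_{p\ge1}(1-U_p)V_{p-1}^{1-a}S_p=\cB_k.\qedhere
\]
\end{proof}

\subsection{Cuts and lifetimes}

\begin{lemma}\label{lem:gamma}
Conditionally on \(\cX_n\), the variable \(A_n\) has law \(\Gam(\cX_n)\).
Consequently,
\begin{equation}\label{eq:gamma}
  \E{(A_n-\cX_n)^2}=\E{A_n},
  \qquad
  \norm{\cX_n}_q\le\norm{A_n}_q\quad(q\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Let the \(i\)-th cut hit node \(v_i\) at time \(\tau_i\), and put \(\tau_0=0\).
Let \(L_i\) be the size of the root's component during \([\tau_{i-1},\tau_i)\).
Node \(j\) belongs to that component exactly during \([0,D_j)\). Integrating the
size of the component over time therefore gives
\[
  A_n=\sum_{i=1}^{\cX_n}\xi_i,\qquad \xi_i\eqd L_i(\tau_i-\tau_{i-1}).
\]
Given the history up to \(\tau_{i-1}\), the waiting times of the \(L_i\) clocks
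in the component are independent and \(\Exp(1)\). Hence \(v_i\) is uniform on the
component, \(\xi_i\) is \(\Exp(1)\), and the two are independent. The component,
and whether the process has ended, are determined by \(v_1,\dots,v_{i-1}\) alone.
So for each possible complete sequence of cut nodes \(u_1,\dots,u_N\),
\[
  \p{v_i=u_i,\ \xi_i\in\mathrm{d}x_i\text{ for all }i\le N}
  =\prod_{i=1}^N\frac1{L_i}\cdot\prod_{i=1}^N\ee^{-x_i}\dd x_i,
\]
where the \(L_i\) depend only on that sequence. Given the sequence, the
\(\xi_i\) are thus independent and \(\Exp(1)\), which proves the first claim.

It follows that \(\E{A_n\mid\cX_n}=\Var(A_n\mid\cX_n)=\cX_n\). This gives the
equality in \eqref{eq:gamma}, and the conditional Jensen inequality gives the
bound.
\end{proof}

\subsection{The coupling}

Let \(\Phi\) be the inverse of the increasing bijection
\(H(t)\eqd-\log\p{\Gam(k)>t}\) of \([0,\infty)\). Then \(\Phi(E)\eql\Gam(k)\).
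Near zero \(\Phi(u)\) is close to \((k!\,u)^a\); precisely,
Lemma~\ref{lem:phi} gives
\begin{equation}\label{eq:phi}
  \norm{\Phi(E/j)-(k!\,E/j)^a}_q=O(j^{-2a})\qquad(j\ge1,\ q\ge1).
\end{equation}

For each \(n\), construct the clocks of the path from \(\Pi\) by setting
\[
  G_{k,j}\eqd\Phi\Bigl(\tfrac1n\,m\bigl((\tfrac{j-1}n,\tfrac jn]\bigr)\Bigr)
  \qquad(1\le j\le n).
\]
The arguments of \(\Phi\) are independent and \(\Exp(1)\), so these variables
have the correct joint law. Generate the earlier rings from their conditional
law: for each \(j\) they are \(k-1\) independent uniform points of
\((0,G_{k,j})\). Later rings play no role. All the \(\cX_n\) are now defined on
one probability space with \(\cY\).

\begin{lemma}\label{lem:couple}
In this coupling, for every \(q\ge1\),
\[
  \norm{n^{a-1}A_n-\cY}_q=O(\varepsilon_n),
  \qquad\text{where}\qquad
  \varepsilon_n\eqd n^{a-1}\sum_{j=1}^nj^{-2a}.
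\]
\end{lemma}

\begin{proof}
Let \(W_j\eqd m((0,j/n])/n\), so that \(W_j\eql E/j\). Since \(\Phi\) is
increasing, \(D_j=\Phi(W_j)\). Also \(n^{-a}Y(j/n)=(k!\,W_j)^a\). By
\eqref{eq:phi} and the triangle inequality,
\[
  \Bigl\lVert n^{a-1}A_n-\frac1n\sum_{j=1}^nY(j/n)\Bigr\rVert_q
  \le n^{a-1}\sum_{j=1}^n\norm{\Phi(W_j)-(k!\,W_j)^a}_q=O(\varepsilon_n).
\]
Since \(Y\) is non-increasing,
\[
  0\le\cY-\frac1n\sum_{j=1}^nY(j/n)\le\int_0^{1/n}Y(x)\dd x.
\]
By Minkowski's inequality, the last integral has \(L^q\) norm at most
\[
  \norm{(k!\,E)^a}_q\int_0^{1/n}x^{-a}\dd x=O(n^{a-1})=O(\varepsilon_n).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}

Lemma~\ref{lem:series} and Section~\ref{sec:moments} give \(\cB_k=\cY\) and
\eqref{eq:moments}. We have \(\varepsilon_n=O(n^{-1/2}\log n)\) for \(k=2\), and
\(\varepsilon_n=O(n^{-a})\) for \(k\ge3\). So Lemma~\ref{lem:couple} shows that
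\(n^{a-1}A_n\to\cB_k\) in every \(L^q\).

Put \(\Delta_n\eqd n^{a-1}\cX_n-\cB_k\). By \eqref{eq:gamma}, the sequence
\(\Delta_n\) is bounded in every \(L^q\), and
\[
  \norm{\Delta_n}_2\le n^{a-1}\E{A_n}^{1/2}+O(\varepsilon_n)
  =O\bigl(n^{-(1-a)/2}+\varepsilon_n\bigr).
\]
This is \eqref{eq:rate}, and it implies convergence in distribution. Finally, for
\(q\ge1\), the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
  \E{|\Delta_n|^q}\le\E{|\Delta_n|}^{1/2}\,\E{|\Delta_n|^{2q-1}}^{1/2}\to0.
\end{equation}
The case \(0<q<1\) follows from \(q=1\).\qed

\section{The number of records}\label{sec:records}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
By symmetry, node \(j\) is a \(k\)-record with probability \(1/j\). Hence
\(\E{\cX_{n,k}}\sim\log n\). (This also holds for \(k=1\).)

Now let \(r<k\). Since \(D_j\eql\Phi(E/j)\), the estimate \eqref{eq:phi} gives
\(\E{D_j^s}\sim(k!)^{as}\,\Gamma(1+as)\,j^{-as}\) for each \(s\ge1\). The
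variables \(G_{r,j+1}\) and \(D_j\) are independent, so by \eqref{eq:cdf} below,
\[
  \p{G_{r,j+1}<D_j}=\frac{\E{D_j^r}}{r!}+O\bigl(\E{D_j^{r+1}}\bigr)
  \sim\frac{(k!)^{ar}\,\Gamma(1+ar)}{r!}\,j^{-ar}.
\]
Sum over \(j<n\), using \(\sum_{1\le j<n}j^{-ar}\sim n^{1-ar}/(1-ar)\). The
resulting constant is \(\eta_{k,r}\).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:var} and~\ref{thm:high}]
By Theorem~\ref{thm:mean}, \(n^{a-1}(\cX_n-\cX_{n,1})\to0\) in \(L^1\). This
variable lies between \(0\) and \(n^{a-1}\cX_n\), so it is bounded in every
\(L^q\). As in \eqref{eq:CS}, it tends to zero in every \(L^q\). Thus all moments
of \(n^{a-1}\cX_{n,1}\) converge to those of \(\cB_k\), and both theorems follow
from \eqref{eq:moments}. The constant \(\gamma_k-\eta_{k,1}^2=\Var(\cB_k)\) is
positive because \(\cB_k\ge Y(1)\) is unbounded.
\end{proof}

\begin{remark}
For \(k=2\) we have \(\eta_{2,1}=\sqrt{2\pi}\) and \(\gamma_2=2+\pi^2/2\). So
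both \(\cX_n\) and \(\cX_{n,1}\) have mean asymptotic to \(\sqrt{2\pi n}\) and
variance asymptotic to \((2+\pi^2/2-2\pi)\,n\).
\end{remark}

\section{Some auxiliary results}\label{sec:aux}

In the \(\Gam(r)\) density on \([0,t]\), the exponential factor lies between
\(1-t\) and \(1\). Hence
\begin{equation}\label{eq:cdf}
  \left|\p{\Gam(r)\le t}-\frac{t^r}{r!}\right|\le\frac{t^{r+1}}{r!}
  \qquad(t\ge0).
\end{equation}

\begin{lemma}\label{lem:phi}
There is a constant \(C\) such that
\(|\Phi(u)-(k!\,u)^a|\le C(u^{2a}+u)\) for all \(u\ge0\). Consequently
\eqref{eq:phi} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:cdf}, \(H(t)=(1+O(t))\,t^k/k!\) as \(t\to0\). With \(t=\Phi(u)\)
this reads \((k!\,u)^a=\Phi(u)+O(\Phi(u)^2)\), so
\(\Phi(u)=(k!\,u)^a+O(u^{2a})\) as \(u\to0\). As \(t\to\infty\), we have
\(H(t)=t-\log\sum_{i=0}^{k-1}t^i/i!\sim t\), so \(\Phi(u)\sim u\) as
\(u\to\infty\). Continuity covers the remaining values of \(u\).

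Taking \(u=E/j\), the left side of \eqref{eq:phi} is at most
\(C\bigl(j^{-2a}\lVert E^{2a}\rVert_q+j^{-1}\lVert E\rVert_q\bigr)\). This is
\(O(j^{-2a})\) because \(2a\le1\).
\end{proof}

\begin{lemma}\label{lem:integral}
For \(k\ge2\),
\[
  \int_1^\infty\!\!\int_0^1\bigl(1+z(w^k-1)\bigr)^{-2/k}\dd z\dd w=c_k.
\]
\end{lemma}

\begin{proof}
Integrate over \(z\), substitute \(v=1/w\), and expand \(1/(1-v^k)\) as a
geometric series. For \(k\ge3\) this gives
\begin{align*}
  \frac{k}{k-2}\int_1^\infty\frac{w^{k-2}-1}{w^k-1}\dd w
  &=\frac{k}{k-2}\int_0^1\frac{1-v^{k-2}}{1-v^k}\dd v\\
  &=\frac1{k-2}\sum_{i\ge0}\Bigl(\frac1{i+a}-\frac1{i+1-a}\Bigr)
   =\frac{\pi\cot(\pi a)}{k-2},
\end{align*}
by Euler's partial fraction expansion of the cotangent. For \(k=2\) it gives
\[
  \int_1^\infty\frac{2\log w}{w^2-1}\dd w
  =\int_0^1\frac{-2\log v}{1-v^2}\dd v
  =\sum_{i\ge0}\frac2{(2i+1)^2}=\frac{\pi^2}4.\qedhere
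\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{BM}
J.~Bertoin and G.~Miermont, The cut-tree of large Galton--Watson trees and the
Brownian CRT, \emph{Ann. Appl. Probab.} 23 (2013), 1469--1493.

\bibitem{BCH}
G.~Berzunza, X.~S. Cai and C.~Holmgren, The \(k\)-cut model in deterministic and
random trees, \emph{Electron. J. Combin.} 28 (2021), no.~1, P1.25;
arXiv:1907.02770.

\bibitem{CHDS}
X.~S. Cai, C.~Holmgren, L.~Devroye and F.~Skerman, \(k\)-cut on paths and some
trees, \emph{Electron. J. Probab.} 24 (2019), no.~53, 1--22; arXiv:1804.03069.

\bibitem{J}
S.~Janson, Random cutting and records in deterministic and random trees,
\emph{Random Structures Algorithms} 29 (2006), 139--179.

\bibitem{MM}
A.~Meir and J.~W. Moon, Cutting down random trees, \emph{J. Austral. Math. Soc.}
11 (1970), 313--324.

\bibitem{P}
J.~Pickands III, The two-dimensional Poisson process and extremal processes,
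\emph{J. Appl. Probab.} 8 (1971), 745--756.

\bibitem{RR}
S.~I. Resnick and M.~Rubinovitch, The structure of extremal processes,
\emph{Adv. in Appl. Probab.} 5 (1973), 287--307.

\bibitem{W}
M.~Wang, \(k\)-cut model for the Brownian continuum random tree,
arXiv:2007.11080 (2020).

\end{thebibliography}

\end{document}
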